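\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Quantum Hyperbolic Invariants\\ From Arbitrary Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Baseilhac and Benedetti that their state sums define invariants of triples $(W,L,\rho)$, where $L$ is a non-empty link in a closed oriented $3$-manifold $W$ and $\rho$ is a flat $PSL(2,\C)$-bundle. By allowing edges of negative weight, we extend the state sums to triangulations in which the link misses some vertices. Liouville's theorem shows that they are unchanged by stellar subdivisions, and Alexander's theorem then gives their invariance. The proof uses neither the calculus of spines, nor the pentagon identity, nor Neumann's theorem on flattenings.
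\end{abstract}

\section{Introduction}

In \cite{K}, Kashaev used the cyclic quantum dilogarithm of \cite{FK} to attach a state sum to a triangulated closed oriented $3$-manifold $W$ containing a link $L$. Baseilhac and Benedetti \cite{BB1} extended the construction to an arbitrary flat $PSL(2,\C)$-bundle $\rho$ on $W$. Their main theorem says that, for every odd $N>1$, the result depends only on $(W,L,\rho)$, up to sign and $N$-th roots of unity. These numbers are the {\it quantum hyperbolic invariants} (QHI).

The state sum requires a triangulation which has no loop edges and whose vertices all lie on the link. The usual moves destroy these properties, and most of the work in \cite{BB1} goes into restoring them. The authors start from a relative calculus of standard spines, repair each bad move by sliding extra disks over the spine, and prove a similar result for surfaces. They adapt Neumann's theorem \cite{N} to describe the integral charges, and they use further sequences of moves to change the charge and the cocycle. The algebraic input is a charged pentagon identity, together with the tetrahedral symmetries. The later treatments that we know, for the QHI \cite{BB2} and for their categorical relatives \cite{GKT,GPT}, rest on the same connectivity theorem for triangulations.

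We avoid that theorem by enlarging the domain of the state sum. The link enters only through the function on edges which is $1$ on the link and $0$ elsewhere, and what matters is that this function has sum $2$ at each vertex. If a vertex $u$ is not on the link, we choose a triangle $uab$, and we add $1$ on $ua$ and $ub$ and $-1$ on $ab$. When $ab$ belongs to the link, this pushes the link across the triangle. Otherwise it creates an edge of negative weight, but the state sum is still defined. We prove that it does not depend on the triangles, provided that they are chosen in succession. Hence any triangulation of $(W,L)$ may be used, and it is enough to check stellar subdivisions.

Apart from elementary facts, we quote only the theorems of Liouville and Alexander. No lemma of \cite{BB1} is used.

\medskip

\noindent{\bf Description of the paper.} In Section \ref{TRI} we define weights and charges, and we obtain what we need about charges by a counting argument. In Section \ref{SS} we define the state sum of any weight. Its main property is that it does not depend on the position in $\C\mathbb{P}^1$ assigned to a vertex where the weights are $0$ or $1$. From this we deduce that one may contract an edge at such a vertex, and that one may change the triangle $uab$. In Section \ref{QHI} we state and prove the two main results of \cite{BB1}, existence and invariance, the second in a stronger form. The Appendix proves the tetrahedral symmetries.

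One convention must be made explicit. The formulas of \cite{BB1} involve ``common determinations'' of certain $N$-th roots. We take these roots edge by edge, as is done there for Borel valued cocycles. In Subsection \ref{COMP} we show that some such rule is necessary, and that all the roots which satisfy the edge equations give the same result.

Several ingredients are not new. The tetrahedral symmetries and the edge factors in the state sum go back to Kashaev \cite{K}. The summation formula in the Appendix is a limiting case of an identity of Baxter, and proving such formulas up to a constant which is then found in a limit is a standard method (see \cite{KMS,M}). We write the tetrahedral tensor in a shape modelled on \cite{AK}, and in the Ptolemy coordinates of \cite{Z}. The map $\partial$ and the vectors $w(e)$ below come from \cite{NZ,N}. The three-term recursion used in Proposition \ref{exchange} is the root of unity form of the operator equation for a tetrahedron in \cite{D}. The induction in Proposition \ref{indep} is modelled on the connectivity of spanning trees under leaf moves \cite{L}. For other non-semisimple invariants, Heegaard splittings give a different way to avoid Hamiltonian links \cite{CGPT}. We have not found in the literature the extension of the QHI to vertices off the link, or the use of Liouville's theorem at a vertex.

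\medskip

\noindent{\bf Notations.} We fix $N=2p+1>1$ and $\zeta=\exp(2i\pi/N)$. Exponents of $\zeta$ lie in $\Z/N$, where $1/2=p+1$, and $\delta$ is the Kronecker symbol on $\Z/N$. A {\it phase} is a number $\pm\zeta^k$. The sign $\equiv$ means equality up to a phase; for tensors, the phase does not depend on the indices. The manifold $W$ is connected, and we work in the PL category.

\section{Charged $\Dd$-triangulations for a triple $(W,L,\rho)$}\label{TRI}

\subsection{Generalities on triangulations and cocycles}

Our triangulations may have multiple adjacencies, but they are always {\it quasi-regular}: no edge is a loop. So each tetrahedron has four distinct vertices. Let $E$ be the set of edges of a triangulation $T$ of $W$, and let $n_0,n_1,n_3$ be the numbers of vertices, edges and tetrahedra. By Euler's formula $n_3=n_1-n_0$, and a vertex $v$ lying on $\deg v$ edges lies in $2\deg v-4$ tetrahedra. To {\it star} a simplex is to perform the stellar subdivision at an interior point. This preserves quasi-regularity.

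A {\it branching} is an orientation of the edges which induces an ordering $0,1,2,3$ of the vertices of each tetrahedron $\Delta$. Any total ordering of the vertices of $T$ gives one. We put $*=1$ if the ordering of $\Delta$ agrees with the orientation of $W$, and $*=-1$ otherwise. The face $f_i$ opposite to the vertex $i$ has the sign $\varepsilon_i=*(-1)^i$. Every triangle receives opposite signs from its two sides. The {\it quads} of $\Delta$ are its pairs of opposite edges,
$$Q_0=\{01,23\},\qquad Q_1=\{12,03\},\qquad Q_2=\{02,13\}.$$

The bundle $\rho$ is represented by $PSL(2,\C)$-valued $1$-cocycles $z$ on $T$. The {\it gauge transformation} by $\lambda$ at a vertex $u$ replaces $z(e)$ by $\lambda z(e)$ on the edges issuing from $u$. Any two cocycles representing $\rho$ are related by gauge transformations. We call $z$ {\it generic} if the upper right entry of every $z(e)$ is non-zero. It is {\it idealizable} if, moreover, the points $z(0j)(0)\in\C\mathbb{P}^1$ are finite in each tetrahedron. As there are no loops, almost all cocycles representing $\rho$ are idealizable.

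\subsection{Weights and integral charges}

For $k\in\Z^E$, let $dk(v)$ be the sum of $k$ over the edges at $v$. For a triangle $f$ with vertices $v,a,b$, put
$$B(f,v)=va+vb-ab\ \in\Z^E .$$
Then $dB(f,v)$ is $2$ at $v$ and $0$ elsewhere. For a function $c$ on the quads of $T$, let $\partial c(e)$ be the sum of $c$ over the quads containing $e$. A closed curve which crosses each tetrahedron from one face to another selects the common edge of these two faces at each crossing. We call $c$ {\it even} if, for every such curve, its sum over the selected edges is even.

\begin{defi}{\rm A {\it weight} is an element $\kappa\in\Z^E$ with $d\kappa=2$ at every vertex. An {\it integral charge} for $\kappa$ is an even $\Z$-valued function $c$ on the quads, with sum $1$ on each tetrahedron and $\partial c=2-2\kappa$. A {\it charge} mod $N$ for $\kappa$ is a $\Z/N$-valued function $\gamma$ on the quads, with sum $1/2$ on each tetrahedron and $\partial\gamma=1-\kappa$.}
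\end{defi}

If $c$ is an integral charge, then $c/2$ is a charge mod $N$. If $H$ is a link in the $1$-skeleton of $T$, its indicator function $\one_H$ is a weight exactly when $H$ is {\it Hamiltonian}, that is, contains all the vertices.

\begin{defi}[\cite{BB1}]{\rm A {\it charged $\Dd$-triangulation} of $(W,L,\rho)$ consists of a branched triangulation $T$, a Hamiltonian link $H$ isotopic to $L$, an idealizable cocycle $z$ representing $\rho$, and an integral charge $c$ for $\one_H$.}
\end{defi}

Let $J$ be the group of integer functions on the quads with sum $0$ on each tetrahedron. Fix a vertex $v$ of a tetrahedron $\Delta$. For a face $f$ of $\Delta$ at $v$, let $Q(f)$ be the quad containing the side of $f$ opposite to $v$. Identifying a quad with its indicator function, we have
\begin{equation}\label{BQ}
B(f,v)=(\mbox{sum of the three edges of $\Delta$ at $v$})-\partial Q(f).
\end{equation}
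The {\it step} at $v$ from $f$ to another face $f'$ of $\Delta$ is $Q(f')-Q(f)\in J$. Its image under $\partial$ is $B(f,v)-B(f',v)$. Since the link of $v$ is connected, any two triangles at $v$ are joined by a path of steps.

For an edge $e$ issuing from $v$, let $w(e)\in J$ be the sum of the steps at $v$ which go once around $e$ in the positive direction. Clearly $\partial w(e)=0$. In a tetrahedron where $e\in Q_i$, the vector $w(e)$ equals $*(Q_{i+1}-Q_{i+2})$ up to a universal sign. Indeed, the even permutations act transitively on the oriented edges and permute the quads cyclically.

\begin{lem}\label{charges}
{\rm (1)} Every weight has an integral charge.

\noindent{\rm (2)} Two charges mod $N$ for the same weight differ by a combination of the $w(e)$.
\end{lem}

\pf Choose a triangle $f_e$ containing each edge $e$, and a triangle $f_v$ containing each vertex $v$. If $e$ has ends $v,v'$, then $2e=B(f_e,v)+B(f_e,v')$. Hence, whenever $dk=0$,
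\begin{equation}\label{twok}
2k=\sum_v\sum_{e\ni v}k(e)\bigl(B(f_e,v)-B(f_v,v)\bigr)=\partial c^k .
\end{equation}
Here $c^k\in J$ is the sum, with multiplicities $k(e)$, of paths of steps at $v$ from $f_e$ to $f_v$.

(1) We first check that $c^k$ is even. Let $\nu_\Delta(f)$ count, with multiplicities, the steps in $\Delta$ which begin or end at $f$. Modulo $2$, the value of $c^k$ on the common edge of two faces $f,f'$ of $\Delta$ is $\nu_\Delta(f)+\nu_\Delta(f')$, as one sees for a single step. The number of ends of paths at any triangle is even, because each $f_e$ is used from both ends of $e$ and $dk=0$. So $\nu_\Delta(f)$ has the same parity on both sides of $f$, and the terms cancel in pairs along a closed curve.

Now choose a branching, and let $c^0$ be $1$ on each $Q_2$ and $0$ on the other quads. The branching co-orients the triangles. A curve changes its direction relative to this co-orientation exactly when it selects an edge of $Q_2$. So $c^0$ is even, and in particular $\partial c^0$ has even values. The integer vector $k=1-\kappa-\partial c^0/2$ satisfies $dk(v)=\deg v-2-(2\deg v-4)/2=0$. Then $c^0+c^k$ is an integral charge for $\kappa$.

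(2) We work mod $N$, so that $|J|=N^{2n_3}$. By (\ref{twok}), $\partial J$ contains $\ker d$, which has at least $N^{n_1-n_0}=N^{n_3}$ elements. So the kernel of $\partial$ on $J$ has at most $N^{n_3}$ elements. On the other hand, $\sum\lambda(e)w(e)=0$ if and only if $\lambda$ has the same sum on the three quads of each tetrahedron. This says that $\lambda$ annihilates $\partial J$. So the span of the $w(e)$ has $|\partial J|\geq N^{n_3}$ elements, and it is the whole kernel. \epf

\section{Quantum dilogarithms and weighted state sums}\label{SS}

\subsection{The state sums}

Let $z$ be a generic cocycle on a branched triangulation $T$. For each edge $e$, choose an $N$-th root $x_e$ of the upper right entry of $z(e)$; both are defined up to sign. When $z$ varies, we choose all roots continuously. On a tetrahedron, lift $z$ to an $SL(2,\C)$-valued cocycle with upper right entries $b_{ij}$, and let $x_{ij}=\pm x_e$ be such that $x_{ij}^N=b_{ij}$. Then $x_{ji}=-x_{ij}$. Put
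$$y_0=x_{01}x_{23},\quad y_1=x_{12}x_{03},\quad y_2=x_{02}x_{13},\qquad X=y_1/y_2,\quad Y=y_0/y_2 .$$
A change of lift multiplies the three $y_i$ by a common sign. The $b_{ij}$ are determinants of pairs of vectors of $\C^2$, so the Pl\"ucker relation gives $y_0^N+y_1^N=y_2^N$, that is $X^N+Y^N=1$. The numbers $X^N$ and $Y^{-N}$ are the moduli $w_0$ and $w_1$ of \cite{BB1}, and $(y_0:y_1:y_2)$ is the triple denoted there by $(p_0':p_1':-p_2')$.

A {\it state} $s$ assigns an element of $\Z/N$ to each triangle. On a tetrahedron we write $s_i=s(f_i)$, and
$$n=s_2-s_3,\qquad m=*n,\qquad q=\zeta^{*} .$$

\noindent{\bf The state sum of Baseilhac and Benedetti.} Set
$$g(x)=\prod_{j=1}^{N-1}(1-x\zeta^j)^{j/N},\quad h(x)=\frac{g(x)}{x^p\,g(1)},\quad [x]=\frac{1-x^N}{N(1-x)},\quad \omega(X,Y|n)=\prod_{j=1}^n\frac{Y}{1-X\zeta^j}.$$
Given a charged $\Dd$-triangulation, put $c_i=c(Q_i)$ and $\gamma_i=c_i/2\in\Z/N$. The symmetrized quantum dilogarithm $\mathfrak{R}_\Delta(s)$ is the product of $(X^{-c_1}Y^{-c_0})^p\,\zeta^{\gamma_1n}\,\delta(s_0-s_1+s_2)$ and of
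$$h(1/X)\,\zeta^{s_0s_3+s_3^2/2}\,\omega(X,Y|n-\gamma_0)\quad\mbox{if }*=1,\qquad\quad
\frac{[X]\ \zeta^{-s_0s_3-s_3^2/2}}{h(1/X)\,\omega(X/\zeta,Y|n+\gamma_0)}\quad\mbox{if }*=-1 .$$
(Our $s_0,s_1,s_2,s_3$ are the indices $\delta,\beta,\gamma,\alpha$ of \cite{BB1}.) The state sum is
$$H_N(T,H,z,c)=N^{-n_0}\sum_s\prod_\Delta\mathfrak{R}_\Delta(s).$$

\noindent{\bf Weighted state sums.} For $q=\zeta^{\pm1}$, $\bar q=q^{-1}$ and $U^N+V^N=1$, define up to a phase
$$A_q(U)=\prod_{j=1}^{N-1}\Bigl(\frac{1-Uq^{-j}}{1-q^{-j}}\Bigr)^{j/N},\qquad
\Psi_q(U,V|m)=A_q(U)\prod_{j=1}^m\frac{V}{1-Uq^j}.$$
The function $\Psi_q$ is $N$-periodic in $m$. Taking $N$-th powers, one checks that
\begin{equation}\label{A}
A_q(U)A_{\bar q}(U)\equiv[U],\qquad U^pA_{\bar q}(1/U)\equiv A_q(U),\qquad A_q(qU)\equiv\frac{V\,A_q(U)}{1-qU}.
\end{equation}
It follows that
\begin{gather}
\Psi_q(U,V|m)=V\,\Psi_q(U,V|m-1)+Uq^m\,\Psi_q(U,V|m),\label{rec}\\
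\Psi_q(qU,V|m)\equiv\Psi_q(U,V|m+1),\qquad \Psi_q(U,qV|m)=q^m\,\Psi_q(U,V|m).\label{cov}
\end{gather}
Let $\langle m\rangle$ be the representative of $m$ in $\{0,\dots,N-1\}$. As $(U,V)\to(1,0)$, the function $\Psi_q$ tends to $\delta(m)$, up to a phase, and it is $O(|V|^{\langle m\rangle})$. By (\ref{cov}),
\begin{equation}\label{order}
\Psi_q(U,V|m)=O\bigl(|V|^{\langle m+k\rangle}\bigr)\quad\mbox{as }(U,V)\to(q^k,0).
\end{equation}

\begin{defi}{\rm Let $\kappa$ be any weight and $\gamma$ a charge mod $N$ for $\kappa$. On each tetrahedron put $U=q^{-\gamma_0}X$, $V=q^{\gamma_1}Y$ and
$$\tau_\Delta(s)=y_2^p\ \delta(s_0-s_1+s_2)\ \zeta^{-s_0m}\ \Psi_q(U,V|m).$$
The {\it weighted state sum}, defined up to a phase, is
$$Z(T,z,\kappa)=N^{-n_0}\prod_{e\in E}x_e^{(1-N)(1-\kappa(e))}\ \sum_s\prod_\Delta\tau_\Delta(s).$$}
\end{defi}

\begin{lem}\label{same} With $\gamma=c/2$, we have $H_N(T,H,z,c)\equiv Z(T,z,\one_H)$.
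\end{lem}

\pf We have $h(1/X)\equiv A_\zeta(X)$, hence $[X]/h(1/X)\equiv A_{\bar\zeta}(X)$, and also
$$1/\omega(X/\zeta,Y|-m)=\prod_{j=1}^m Y/(1-X\zeta^{-j}).$$
So for both signs $\mathfrak{R}_\Delta$ contains the factor $q^{\gamma_1m}\Psi_q(X,Y|m-\gamma_0)\equiv\Psi_q(U,V|m)$. When $s_1=s_0+s_2$ we have
$$*(s_0s_3+s_3^2/2)=-s_0m-\sum_i\varepsilon_is_i^2/2,$$
and the last sum cancels between the two sides of each triangle. Finally $(X^{-c_1}Y^{-c_0})^p=y_2^p\prod_iy_i^{-pc_i}$. The product of the $y_i^{-pc_i}$ over all tetrahedra is $\pm\prod_ex_e^{-p\,\partial c(e)}$, which is the edge factor of $Z$ up to sign. \epf

\subsection{Branchings, roots and charges}

The following lemma is proved in the Appendix.

\begin{lem}\label{sym}
To each sign $\varepsilon$ and each reordering of the vertices of a triangle one can attach an invertible $N\times N$ matrix, defined up to a phase, with the following properties. The matrices for $\varepsilon$ and $-\varepsilon$ are inverse transposes. Reordering the vertices of $\Delta$ changes $\tau_\Delta$, up to a phase, by applying to each index the matrix of the corresponding face.
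\end{lem}

\begin{prop}\label{gauge} Up to a phase, $Z(T,z,\kappa)$ does not depend on the branching, on the roots $x_e$, or on the charge $\gamma$.
\end{prop}

\pf When the branching changes, the matrices of Lemma \ref{sym} on the two sides of each triangle cancel. So, given an edge $e$, we may order the vertices of $T$ with the ends of $e$ first. Then $e$ is the edge $01$ of each tetrahedron containing it, and the faces containing $e$ are $f_2$ and $f_3$. Since $m=\varepsilon_2s_2+\varepsilon_3s_3$, every state satisfies
\begin{equation}\label{telm}
\sum_{\Delta\ni e}m_\Delta=0 .
\end{equation}
Now replace $x_e$ by $\zeta x_e$, or add $\pm w(e)$ to $\gamma$ with the appropriate sign. In both cases the effect on the tensors is to replace $V$ by $\zeta V$ in each tetrahedron around $e$. By (\ref{cov}) and (\ref{telm}), no term of the sum changes. We conclude by Lemma \ref{charges} (2). \epf

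We record the multiplicative analogue of (\ref{telm}), for the same ordering. Take lifts of $z$ which agree on $e$, and for a face $f=01j$ put $r(f)=x_{0j}/x_{1j}$. This ratio is the same from both sides of $f$, and $X^*=r(f_2)^{\varepsilon_2}r(f_3)^{\varepsilon_3}$. As the $\gamma_0$ around $e$ add up to $1-\kappa(e)$, we get
\begin{equation}\label{telU}
\prod_{\Delta\ni e}X_\Delta^*=1,\qquad\prod_{\Delta\ni e}U_\Delta^*=\zeta^{\kappa(e)-1}.
\end{equation}

\subsection{Moving a vertex}

We say that a weight is {\it simple} at a vertex $u$ if it takes only the values $0$ and $1$ on the edges at $u$.

\begin{prop}\label{liouville} If $\kappa$ is simple at $u$, then $Z(T,z,\kappa)^{2N}$ is unchanged by the gauge transformations at $u$ which keep $z$ generic.
\end{prop}

\pf Let $\xi\in\C^2\setminus\{0\}$ be the first row of $\lambda\in SL(2,\C)$. For an edge $e$ issuing from $u$, the upper right entry of $\lambda z(e)$ is a non-zero linear form $\ell_e(\xi)$. By Proposition \ref{gauge}, $Z^{2N}$ is a single valued holomorphic function of $\xi$ where no $\ell_e$ vanishes. If the $x_e$ at $u$ are all multiplied by $t$, each of the $2\deg u-4$ tensors at $u$ is multiplied by $t^p$, and the edge factor by $t^{-2p(\deg u-2)}$. So $Z^{2N}$ is a function on $\C\mathbb{P}^1$ minus finitely many points. By Liouville's theorem, it suffices to bound it near each of these points $\xi_0$.

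By continuity, we may first make generic gauge transformations at the other vertices. After this, $\ell_e$ and $\ell_{e'}$ can be proportional only if $e$ and $e'$ have the same ends. So all the edges with $\ell_e(\xi_0)=0$ join $u$ to one vertex $v$, and each tetrahedron contains at most one of them. Order $u$ and $v$ first. Let $\xi\to\xi_0$ along a sequence for which all the roots converge. The tensors of the tetrahedra which contain none of these edges remain bounded.

Let $e$ be one of these edges. In each tetrahedron $\Delta$ around $e$, the number $y_2$ has a non-zero limit, $V=O(|x_e|)$, and $U$ tends to some $q^{k_\Delta}$. By (\ref{order}), the product of the tensors around $e$ is $O(|x_e|^M)$, with $M=\sum_\Delta\langle m_\Delta+k_\Delta\rangle\geq0$. By (\ref{telm}) and (\ref{telU}), $M$ is congruent to $\kappa(e)-1$ mod $N$. If $\kappa(e)=0$, then $M\geq N-1$, which compensates the edge factor $x_e^{1-N}$. If $\kappa(e)=1$, the edge factor is $1$. So every term of $Z$ is bounded. \epf

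\noindent{\bf Contracting an edge.} Let $T'$ be obtained from $T$ by starring a simplex $\sigma$ of positive dimension at a new vertex $u$, and let $a$ be a vertex of $\sigma$. Contracting the edge $ua$ gives a map $\pi:T'\to T$, homotopic to the identity, which sends every other edge onto an edge. Let $z$ be a generic cocycle on $T$. For almost all $\lambda$, the gauge transform $z_\lambda$ of $\pi^*z$ at $u$ is generic, and it represents the same bundle as $z$.

\begin{prop}\label{collapse} Let $\kappa'$ be a weight on $T'$ which is simple at $u$, with $\kappa'(ua)=1$. Define a weight on $T$ by $\kappa(e)=\sum_{\pi(e')=e}\kappa'(e')$. Then $Z(T',z_\lambda,\kappa')\equiv Z(T,z,\kappa)$.
\end{prop}

\pf Order $u$ first and $a$ second. The tetrahedra containing $ua$ form a cycle $(u,a,v_i,v_{i+1})$; we call them {\it flat}. The edges $uv_i$ are pairwise distinct. The map $\pi$ identifies the faces $f_0$ and $f_1$ of each flat tetrahedron, and it sends the other tetrahedra bijectively onto those of $T$, preserving orderings and signs. An edge $e$ of $T$ has $1+\mu(e)$ preimages, where $\mu(e)$ is the number of indices $i$ with $av_i=e$. Thus
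\begin{equation}\label{mu}
\sum_{\pi(e')=e}(1-\kappa'(e'))=1-\kappa(e)+\mu(e).
\end{equation}

Choose a charge $\gamma$ for $\kappa'$. The values $\gamma_0$ of the flat tetrahedra add up to $1-\kappa'(ua)=0$. Adding $w(uv_i)$ transfers one unit between two consecutive ones, so we may assume that they all vanish. Then each flat tetrahedron contributes $0$ to $v_iv_{i+1}$, and a total of $1/2$ to each of the pairs $\{uv_i,av_i\}$ and $\{uv_{i+1},av_{i+1}\}$. By (\ref{mu}), the restriction of $\gamma$ to the other tetrahedra is a charge for $\kappa$ on $T$.

Adding a constant to the states of all the triangles at $u$ changes no tensor, since $\tau_\Delta$ depends only on $s_0$, $s_1-s_2$ and $s_2-s_3$. So we may impose $s=0$ on one triangle containing $ua$, and multiply the sum by $N$. This cancels the extra factor $N^{-1}$ due to the new vertex.

By Proposition \ref{liouville} we may let $\lambda\to1$. Choose the roots so that $x_{e'}\to x_{\pi(e')}$ for $e'\neq ua$. The tensors of the non-flat tetrahedra tend to those of $T$. In a flat tetrahedron $(U,V)\to(1,0)$, so its tensor tends, up to a phase, to
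$$(x_{av_i}x_{av_{i+1}})^p\ \delta(s_0-s_1+s_2)\ \delta(s_2-s_3).$$
The second symbols force $s=0$ on all the triangles containing $ua$. The first ones then say that $s$ descends to a state of $T$. The scalars have product $\pm\prod_ex_e^{(N-1)\mu(e)}$, and by (\ref{mu}) this turns the edge factor of $T'$ into that of $T$. \epf

\noindent{\bf Changing a triangle.} The second consequence of Proposition \ref{liouville} is the following.

\begin{prop}\label{exchange} Suppose that $\eta\in\Z^E$ vanishes on the edges at $u$, and that $d\eta=2$ at all the other vertices. Then, up to a phase, $Z(T,z,\eta+B(f,u))$ is the same for all triangles $f$ at $u$.
\end{prop}

\pf It suffices to compare the three faces at $u$ of one tetrahedron $\Delta$. Order $u$ first. Let $\kappa_i$ be the weight given by the face with $Q(f)=Q_i$, and let $Z_i$ be its state sum. If $\gamma$ is a charge for $\kappa_2$, then by (\ref{BQ}) $\gamma+Q_i-Q_2$ is a charge for $\kappa_i$. With these charges, the sums $Z_i$ differ only in the edge factor and in the tensor of $\Delta$. By (\ref{cov}), and up to phases, we obtain from $Z_2$:
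\begin{itemize}
\item $Z_0$, by replacing $\Psi_q(U,V|m)$ with $Y^{1-N}\,\Psi_q(U,V|m-1)$;
\item $Z_1$, by replacing $\Psi_q(U,V|m)$ with $X^{1-N}q^m\,\Psi_q(U,V|m)$.
\end{itemize}
So (\ref{rec}) gives $Z_2=\theta_0Y^NZ_0+\theta_1X^NZ_1$ for some phases $\theta_0,\theta_1$. Equivalently,
$$y_0^N\,(Z_2-\theta_0Z_0)+y_1^N\,(Z_2-\theta_1Z_1)=0 .$$
Now apply the gauge transformations at $u$ close to the identity. Each $\kappa_i$ is simple at $u$, so the two brackets remain constant. But $y_0^N=b_{01}b_{23}$ and $y_1^N=b_{03}b_{12}$ are linear forms in $\xi$, and they are independent because $b_{13}\neq0$. Hence both brackets vanish. \epf

\section{Link-fixing and QHI for triples $(W,L,\rho)$}\label{QHI}

\subsection{The QHI state sums}

These are the two main results of \cite{BB1}.

\begin{teo}\label{exist} Every triple $(W,L,\rho)$ with $L\neq\emptyset$ has a charged $\Dd$-triangulation.
\end{teo}

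\begin{teo}\label{main} For every odd $N>1$, the number $H_N(T,H,z,c)$ is the same for all the charged $\Dd$-triangulations of $(W,L,\rho)$, up to sign and multiplication by $N$-th roots of unity.
\end{teo}

We shall prove a stronger form of Theorem \ref{main}. Let $H$ be any non-empty link in the $1$-skeleton of a triangulation $T$, and call {\it free} the vertices which are not on $H$.

\begin{defi}{\rm A {\it completion} of $H$ is a list $(u_1,t_1),\dots,(u_r,t_r)$, where the $u_i$ are all the free vertices, and $t_i$ is a triangle at $u_i$ whose two other vertices lie in $H\cup\{u_1,\dots,u_{i-1}\}$. Its weight is
$$\kappa=\one_H+\sum_iB(t_i,u_i).$$}
\end{defi}

\begin{teo}\label{strong} Let $T$ be a triangulation of $W$, let $H$ be a link in its $1$-skeleton isotopic to $L\neq\emptyset$, and let $z$ be a generic cocycle representing $\rho$. Then $H$ has a completion. If $\kappa$ is its weight, then $Z(T,z,\kappa)$ depends only on $(W,L,\rho)$, up to a phase.
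\end{teo}

A Hamiltonian link has the empty completion. So Theorem \ref{main} follows from Theorem \ref{strong}, Lemma \ref{same} and Proposition \ref{gauge}.

\subsection{Existence of $\Dd$-triangulations}

We prove Theorem \ref{exist}. By Lemma \ref{charges} (1), it is enough to make the link Hamiltonian. Start from a simplicial triangulation in which $L$ is a subcomplex $H$. If there are free vertices, one of them, say $u$, is adjacent to a vertex $a$ of $H$. Take a shortest sequence $\Delta_0,\dots,\Delta_k$ of tetrahedra at $a$, in which consecutive terms share a triangle at $a$, such that $\Delta_0$ contains an edge $ab$ of $H$ and $\Delta_k$ contains $u$.

If $k=0$, replace $ab$ by $au\cup ub$. This removes a free vertex. If $k>0$, star the common triangle of $\Delta_0$ and $\Delta_1$ at a point $v$, and replace $ab$ by $av\cup vb$. This creates no free vertex. It decreases $k$, because the sequence can now start at a piece of $\Delta_1$ containing $av$. Both operations are isotopies of $H$ across a triangle, so we conclude by induction. \epf

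\subsection{Invariance of the QHI state sums}

\begin{lem}\label{grow} Let $S$ be a set of vertices containing both ends of some edge, and let $u\notin S$. Then all the vertices other than $u$ can be added to $S$ one at a time, each by means of a triangle whose two other vertices are already in $S$.
\end{lem}

\pf Add vertices other than $u$ for as long as possible. Call a tetrahedron {\it good} if at least two of its vertices are now in $S$; there is at least one. All the vertices of a good tetrahedron lie in $S\cup\{u\}$, since otherwise we could continue. So three of them lie in $S$, and each adjacent tetrahedron is good. As $W$ is connected, all the tetrahedra are good. \epf

Thus any initial segment of a completion can be continued. Moreover, a free vertex $u$ which has not yet been listed can be left to the end, and then be given any triangle at $u$.

\begin{prop}\label{indep} Up to a phase, $Z(T,z,\kappa)$ does not depend on the completion of $H$. We denote it by $Z(T,H,z)$.
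\end{prop}

\pf We argue by descending induction on the length of a common initial segment $P$ of two completions. Let their next terms be $(u,t)$ and $(u',t')$. By induction, it suffices to find one completion beginning with $P,(u,t)$ and one beginning with $P,(u',t')$ which have the same state sum.

If $u\neq u'$, continue $P,(u,t),(u',t')$ and $P,(u',t'),(u,t)$ in the same way. The two weights are equal.

If $u=u'$, Lemma \ref{grow} gives a list $R$ which continues $P$, reaches all the free vertices except $u$, and uses no triangle at $u$. Then $P,(u,t),R$ and $P,(u,t'),R$ are completions. Their weights are $\eta+B(t,u)$ and $\eta+B(t',u)$, where $\eta$ vanishes on the edges at $u$. Proposition \ref{exchange} applies. \epf

\begin{prop}\label{star} Let $T'$ be obtained from $T$ by starring a simplex $\sigma$, and let $H'$ be the induced subdivision of $H$. With the notations of Proposition \ref{collapse}, $Z(T',H',z_\lambda)\equiv Z(T,H,z)$.
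\end{prop}

\pf The vertices of $H$ include both ends of an edge of $H$ other than $\sigma$. So we can apply Lemma \ref{grow} in $T'$ to these vertices and to the new vertex $u$. We get a list $R$ of triangles which avoid $u$. They are triangles of $T$, and $R$ is a completion of $H$ in $T$. Let $\kappa$ be its weight.

If $\sigma$ is an edge of $H$, then $R$ is also a completion of $H'$. Otherwise we append $(u,t)$ to $R$, where $t$ is any triangle containing $ua$; note that $\pi$ sends $B(t,u)$ to $0$. In both cases the weight $\kappa'$ is simple at $u$, it is $1$ on $ua$, and $\pi$ sends it to $\kappa$. Proposition \ref{collapse} applies. \epf

We use Alexander's theorem \cite{A} in the following relative form.

\begin{teo}[{\cite[Theorem 3.2.B]{TV}}]\label{alex} Let $P$ be a compact polyhedron which is a union of simplices of the same dimension, and let $Q$ be a subpolyhedron. Two simplicial triangulations of $P$ which coincide on $Q$ are related by a finite sequence of stellar subdivisions and their inverses which do not change the triangulation of $Q$.
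\end{teo}

\noindent{\it Proof of Theorem \ref{strong}.} Completions exist by Lemma \ref{grow}. The barycentric subdivision of $T$ is simplicial, and it is obtained by successive starrings. So by Proposition \ref{star} we may assume that $T$ is simplicial.

Every vertex $u$ admits a completion whose weight is simple at $u$. If $u$ is free, we put it last. If $u\in H$, we apply Lemma \ref{grow} to the other vertices of $H$; they contain an edge, since each component of $H$ has at least three vertices. By Propositions \ref{liouville} and \ref{indep}, $Z(T,H,z)^{2N}$ is unchanged by gauge transformations at each vertex. The elements of $PSL(2,\C)^{n_0}$ which keep $z$ generic form a connected open set, on which this function is therefore constant. So $Z(T,H,z)^{2N}$ depends only on $T$, $H$ and $\rho$.

Finally consider two simplicial pairs $(T,H)$. After an ambient isotopy, which does not change $\rho$, both links are equal to $L$. After starring some of their edges, the two triangulations coincide on $L$. Theorem \ref{alex} and Proposition \ref{star} complete the proof. \epf

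\subsection{Complements on the choice of roots}\label{COMP}

\noindent{\bf An example.} Let $T$ be the double of a tetrahedron, let $H$ be the unknot $01\cup12\cup23\cup03$, and let $c=(0,0,1)$ on both tetrahedra. The product of the two tensors is, up to a phase,
$$y_2^{N-1}\ \delta(s_0-s_1+s_2)\ \frac{Y^N}{N(1-X\zeta^n)} .$$
The fraction has sum $1$ over $n$, so $H_N\equiv N^{-2}$, in agreement with \cite{BB3}. If $Y$ is replaced by $\zeta Y$ in the positive tetrahedron only, a factor $\zeta^n$ appears and the result becomes $N^{-2}X^{N-1}$. So the roots cannot be chosen independently in each tetrahedron.

\medskip

\noindent{\bf Other systems of roots.} Suppose that we multiply the $y_i$ of each tetrahedron by arbitrary powers of $\zeta$. The effect on $U$ and $V$ is that of adding to $\gamma$ an element $\gamma'$ of $J/NJ$, and the scalar factors change by phases. Attach to the quad $Q_i$ the ratio $(y_{i+1}/y_{i+2})^*$, which is an $N$-th root of its signed modulus, up to sign. For our roots, the product of these ratios around an edge $e$ is $\pm1$, by (\ref{telU}). For the new roots it is $\pm\zeta^{-\partial\gamma'(e)}$. If all these products are again $\pm1$, then $\partial\gamma'=0$, and the state sum is unchanged by Proposition \ref{gauge}. Thus Theorem \ref{main} holds for every system of roots which satisfies the edge equations.

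\section{Appendix: tetrahedral symmetries}

\begin{lem}\label{ident} For $U^N+V^N=1$ and $UV\neq0$ we have
\begin{align}
q^{m^2/2}\,\Psi_q(U,V|m)&\equiv U^p\,\Psi_{\bar q}(1/U,\,-q^{-1/2}V/U\,|\,m),\label{inv}\\
A_q(0)\sum_mq^{(m+l)^2/2}\,\Psi_q(U,V|m)&\equiv V^p\,\Psi_{\bar q}(-q^{1/2}U/V,\,1/V\,|\,l),\label{four}\\
A_q(0)^2\sum_mq^{m^2/2}&\equiv A_{\bar q}(0).\label{gauss}
\end{align}
\end{lem}

\pf The two sides of (\ref{inv}) agree at $m=0$ by (\ref{A}), and both are multiplied by $q^{m-1/2}V/(1-Uq^m)$ in passing from $m-1$ to $m$.

Let $G(l)$ be the sum in (\ref{four}), and put $U'=-q^{1/2}U/V$. By (\ref{rec}), $G(l)=(V+Uq^{-l-1/2})\,G(l+1)$. The right side of (\ref{four}) obeys the same recursion, so $G$ equals that side times
$$C=G(0)/\bigl(V^pA_{\bar q}(U')\bigr).$$
By (\ref{cov}), under $U\mapsto qU$ both sides are shifted by $l\mapsto l-1$, up to phases. Under $V\mapsto qV$ both are shifted by $l\mapsto l+1$ and multiplied by $q^{-l}$, up to phases. So $C^{2N}$ is a holomorphic function of $U^N\in\C\setminus\{0,1\}$. We examine it at the three punctures, with convenient roots.
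\begin{itemize}
\item As $(U,V)\to(1,0)$, we have $G(0)\to1$ and $V^pA_{\bar q}(U')\equiv U^pA_q(1/U')\to A_q(0)$, up to phases.
\item As $(U,V)\to(0,1)$, $C$ tends to $A_q(0)\sum_mq^{m^2/2}/A_{\bar q}(0)$, up to a phase.
\item As $U\to\infty$ with $U'\to1$, we have $G(0)=O(|U|^p)$, so $C$ is bounded.
\end{itemize}
By Liouville's theorem $C^{2N}$ is constant. The first limit gives (\ref{four}), and then the second gives (\ref{gauss}). \epf

\noindent{\it Proof of Lemma \ref{sym}.} For a triangle of sign $\varepsilon$ put $r=\zeta^{-\varepsilon}$. To the exchange of its first two vertices, and to that of its last two, we attach respectively the symmetric matrices
$$P_r(t,s)=r^{s^2/2}\,\delta(t+s),\qquad K_r(t,s)=A_r(0)\,r^{(t-s)^2/2}.$$
Each exchange turns $r$ into $\bar r$. Since $A_r(0)A_{\bar r}(0)\equiv1/N$, we have $P_{\bar r}P_r=1$ and $K_{\bar r}K_r\equiv1$. Also
$$(P_rK_{\bar r}P_r)(t,s)=A_{\bar r}(0)\,r^{ts},\qquad (K_rP_{\bar r}K_r)(t,s)=A_r(0)^2\,r^{ts}\sum_kr^{k^2/2},$$
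and these agree up to a phase by (\ref{gauss}). So the Coxeter relations of the symmetric group on three letters hold up to phases. Every reordering thus has a well defined matrix, and the matrices for $r$ and $\bar r$ are inverse transposes.

It remains to treat the three exchanges of consecutive vertices of $\Delta$. We mark the new data with a prime; in each case $q'=\bar q$. The faces $f_0,f_2$ have $r=\bar q$, and $f_1,f_3$ have $r=q$. Write
$$\tau(s)=\delta(s_0-s_1+s_2)\,q^{-s_0n}\,\phi(m),\qquad\phi=y_2^p\,\Psi_q(U,V|\cdot).$$
The exchanges $(01)$ and $(23)$ give $y'=(-y_0,y_2,y_1)$ and $\gamma'=(\gamma_0,\gamma_2,\gamma_1)$. Since $\gamma_0+\gamma_1+\gamma_2=1/2$, we get $(U',V')=(1/U,-q^{-1/2}V/U)$, and so $\phi'(m)\equiv q^{m^2/2}\phi(m)$ by (\ref{inv}).

\smallskip

{\it The exchange $(01)$} swaps the faces $f_0,f_1$, and the first two vertices of $f_2$ and of $f_3$. We have
$$\tau'(s_1,s_0,-s_2,-s_3)\equiv\delta(s_0-s_1+s_2)\,q^{-s_1n+n^2/2}\,\phi(m)=q^{(s_3^2-s_2^2)/2}\,\tau(s).$$
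This is the action of $P_{\bar q}$ on $s_2$ and of $P_q$ on $s_3$.

\smallskip

{\it The exchange $(23)$} swaps the faces $f_2,f_3$, and the last two vertices of $f_0$ and of $f_1$. Applying $K_{\bar q}$ to $s_0$ and $K_q$ to $s_1$ gives, up to a phase,
$$\frac{\phi(m)}{N}\sum_{s_0}q^{-(t_0-s_0)^2/2+(t_1-s_0-s_2)^2/2-s_0n}=\delta(t_0-t_1+s_3)\,q^{-t_0n+n^2/2}\,\phi(m)\equiv\tau'(t_0,t_1,s_3,s_2).$$

{\it The exchange $(12)$} swaps the faces $f_1,f_2$, the first two vertices of $f_0$, and the last two of $f_3$. Here $y'=(y_2,-y_1,y_0)$ and $\gamma'=(\gamma_2,\gamma_1,\gamma_0)$, so $(U',V')=(-q^{1/2}U/V,1/V)$. Apply $P_{\bar q}$ to $s_0$ and $K_q$ to $s_3$, and put $k=s_1-t_3$. The result is
$$\delta(t_0-s_2+s_1)\,A_q(0)\sum_nq^{-t_0^2/2+t_0n+(n-k-t_0)^2/2}\,\phi(*n).$$
The exponent equals $t_0k+(n-k)^2/2$. By (\ref{four}) with $l=-{*}k$, the result is, up to a phase,
$$\delta(t_0-s_2+s_1)\,q^{t_0k}\,\phi'(-{*}k)=\tau'(t_0,s_2,s_1,t_3).$$
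This completes the proof. \epf

\end{document}
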